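\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\title{\bf Large time behavior for the coagulation equation with kernels of critical homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Smoluchowski's coagulation equation with diagonally dominant kernels of homogeneity one, the threshold for gelation. Formal arguments predict that the logarithm of the typical cluster size grows like $\sqrt t$ and that, on a logarithmic scale of sizes, the mass approaches a triangular shock profile of the Burgers equation. We prove the growth law for every such kernel that is positive on the diagonal, by trapping the mass distribution between two triangular profiles. For the product kernel $\sqrt{\xi\eta}$ we prove that every solution of finite mass $M$ converges to the predicted profile, with its front at the size $\exp\sqrt{8\pi Mt}$. The latter proof rests on an exact transformation into a nonlocal porous medium equation with convection.
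\end{abstract}

\section{Introduction}

This paper is devoted to the behavior as $t\to\infty$ of solutions to the coagulation equation
\begin{equation}\label{eq}
\partial_tf(\xi,t)=\frac12\int_0^\xi K(\xi-\eta,\eta)f(\xi-\eta,t)f(\eta,t)\,d\eta-f(\xi,t)\int_0^\infty K(\xi,\eta)f(\eta,t)\,d\eta .
\end{equation}
The kernel $K$ is continuous, symmetric and homogeneous of degree one, and for some $\alpha\in(0,1)$ it satisfies
\begin{equation}\label{K}
K(1,1)>0,\qquad 0\le K(\xi,\eta)\le C\xi^{\alpha}\eta^{1-\alpha}\quad\hbox{for }0<\xi\le\eta .
\end{equation}
The upper bound defines the kernels called \emph{diagonally dominant}, or of class I. The basic example is $\sqrt{\xi\eta}$. Others are $\xi^\alpha\eta^{1-\alpha}+\xi^{1-\alpha}\eta^\alpha$ and $(\xi\eta)^p(\xi+\eta)^{1-2p}$ with $p>0$.

Homogeneity one is critical. Kernels with at most linear growth admit mass-conserving solutions \cite{BC,No}, while for $(\xi\eta)^{p}$ with $1/2<p\le1$ mass is lost in finite time \cite{EMP}. At the threshold, the additive kernel $\xi+\eta$ is explicitly solvable \cite{MP}. Its mean cluster size grows exponentially, and it does not satisfy \eqref{K}. For diagonally dominant kernels, van Dongen and Ernst \cite{DE} found formally that the usual self-similar ansatz fails and that the logarithm of the mean size should grow like $\sqrt t$; see also \cite{Le}.

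The closest earlier work is that of Herrmann, Niethammer and Vel\'azquez \cite{HNV}. They wrote \eqref{eq} in the variable $\log\xi$ and derived formally the inviscid Burgers equation, whose triangular solution (the \emph{N-wave}) is the expected profile. Their linear analysis and simulations support convergence to it, except for kernels concentrated near the diagonal, where constant states become unstable. For the purely diagonal kernel, which is a measure, the equation splits into monotone lattice systems whose solutions do tend to N-waves \cite{HNV}; see also \cite{BK}. Self-similar solutions of infinite mass were constructed in \cite{BNV}. To our knowledge, neither the growth law nor the convergence has been proved for general finite-mass data and any kernel as in \eqref{K}, and the available upper bound for the mean size is the exponential one given by Gronwall's lemma. The obstacle is that \eqref{eq} has no comparison principle.

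Our starting point is the method of Iagar and S\'anchez \cite{IS} for the porous medium equation with the critical density $|x|^{-2}$. By a logarithmic change of variable they turn that equation into
\begin{equation}\label{pme}
w_\tau=(w^m)_{ss}-(w^m)_s .
\end{equation}
Diffusion is negligible in \eqref{pme} for large times \cite{LS}, and a one-sided estimate controls the approach to a shock profile. We show that for $K=\sqrt{\xi\eta}$ a suitable average of $f$ solves a nonlocal version of \eqref{pme} with $m=2$.

\medskip

\noindent\textbf{Main results.} Throughout, $f$ is any weak solution, in the sense of Section \ref{sec.weak}, with
$$
M:=\int_0^\infty\xi\,f(d\xi,0)\in(0,\infty).
$$
Solutions are measures, so the discrete equation is included. We denote by $u(t)$ the distribution of mass in the variable $s=\log\xi$, that is,
$$
u(A,t)=\int_{\{\log\xi\in A\}}\xi\,f(d\xi,t),\qquad A\subset\R .
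$$

\noindent\textbf{1. The product kernel.} Here we identify the asymptotic profile.

\begin{theorem}\label{th.1}
Let $K(\xi,\eta)=\sqrt{\xi\eta}$ and
$$
N(s,t)=\begin{cases}\dfrac{s}{4\pi t},&0<s<\sqrt{8\pi Mt},\\[2mm] 0,&\hbox{otherwise}.\end{cases}
$$
Then, for every $h>0$,
\begin{equation}\label{conv}
\lim_{t\to\infty}\int_\R\left|\frac{u((s,s+h],t)}{h}-N(s,t)\right|ds=0 .
\end{equation}
In particular, $u((-\infty,y\sqrt t\,],t)\to\min\{M,y^2/8\pi\}$ for every $y>0$.
\end{theorem}

The window $h$ is fixed and arbitrarily small, while the profile has width of order $\sqrt t$. Thus \eqref{conv} also excludes persistent oscillations of any fixed wavelength in the bulk of the mass. It says that, after local averaging, $f(\xi,t)$ behaves like $\log\xi/(4\pi t\xi^2)$ behind the front.

\medskip

\noindent\textbf{2. General kernels.} The next result needs no assumption on the stability of constant states.

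\begin{theorem}\label{th.2}
Let $K$ satisfy \eqref{K}. There are $c,C>0$, depending only on $K$, such that for every $y>0$
\begin{equation}\label{two}
\min\{M,cy^2\}\le\liminf_{t\to\infty}u((-\infty,y\sqrt t\,],t)\le\limsup_{t\to\infty}u((-\infty,y\sqrt t\,],t)\le\min\{M,Cy^2\}.
\end{equation}
\end{theorem}

In this generality one cannot take $c=C$; see Remark \ref{rem}.

\medskip

\noindent\textbf{3. The mean cluster size.} Let $M_2(t)=\int\xi^2f(d\xi,t)$, so that the mean size is $M_2(t)/M$. We obtain the law predicted in \cite{DE}.

\begin{theorem}\label{th.3}
Let $K$ satisfy \eqref{K} and let $M_2(0)<\infty$. With the constants of Theorem \ref{th.2},
$$
\sqrt{M/C}\le\liminf_{t\to\infty}\frac{\log M_2(t)}{\sqrt t}\le\limsup_{t\to\infty}\frac{\log M_2(t)}{\sqrt t}\le\sqrt{M/c}.
$$
If $K=\sqrt{\xi\eta}$, then $\log M_2(t)/\sqrt t\to\sqrt{8\pi M}$.
\end{theorem}

\noindent\textbf{Organization of the paper.} Section \ref{sec.weak} fixes the notion of solution. Section \ref{sec.tr} contains the transformation for the product kernel and the entropy inequality that it provides. Theorem \ref{th.1} is proved in Section \ref{sec.prod}. Section \ref{sec.gen}, which is independent of the two preceding ones, proves Theorem \ref{th.2}, and Section \ref{sec.mean} proves Theorem \ref{th.3}. We close with an example and two open questions.

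\section{Weak solutions. The logarithmic variable}\label{sec.weak}

A \emph{weak solution} is a measurable family $(f(t))_{t\ge0}$ of nonnegative measures on $(0,\infty)$, with mass locally bounded in time, such that
$$
\int\varphi\,df(t)=\int\varphi\,df(0)+\frac12\int_0^t\!\iint K(\xi,\eta)[\varphi(\xi+\eta)-\varphi(\xi)-\varphi(\eta)]\,f(d\xi,t')f(d\eta,t')\,dt'
$$
for all Lipschitz $\varphi$ with compact support in $(0,\infty)$. Such solutions exist, for instance, when $f(0)$ has finite moments of orders zero and two \cite{No}. Uniqueness will not be needed.

Put $\kappa(r)=K(e^r,1)$ and $s\oplus\sigma=\log(e^s+e^\sigma)$. The choice $\varphi(\xi)=\xi\chi(\log\xi)$ gives
\begin{equation}\label{weak}
\frac{d}{dt}\int\chi\,du=-\iint\kappa(s-\sigma)\,[\chi(s)-\chi(s\oplus\sigma)]\,u(ds)\,u(d\sigma).
\end{equation}
We shall often use the bounds
\begin{equation}\label{kb}
\begin{gathered}
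\kappa(r)\le Ce^{\alpha r}\ \ (r\le2),\qquad \kappa(r)\le Ce^{(1-\alpha)r}\ \ (r\ge0),\\
0<s\oplus\sigma-s\le e^{\sigma-s},\qquad s\oplus\sigma<\max\{s,\sigma\}+1 .
\end{gathered}
\end{equation}
They show that the integrand in \eqref{weak} is bounded by $C(\|\chi\|_\infty+\|\chi'\|_\infty)$. By truncation and dominated convergence, \eqref{weak} therefore holds for every bounded Lipschitz $\chi$. In particular, $u(t)$ has mass $M$ for all $t$ and is narrowly continuous in $t$. Moreover, $\int\chi\,du$ is nonincreasing in time whenever $\chi$ is nonincreasing.

\section{The product kernel. The transformation}\label{sec.tr}

In this section and the next, $K=\sqrt{\xi\eta}$. Replacing $u(t)$ by $M^{-1}u(t/M)$, we assume $M=1$. We use the time $\tau=4\pi t$ and set
$$
a(s)=e^{s}\bigl(1-e^{-e^{-s}}\bigr),\qquad b(s)=\frac{e^{s/2}}{2\sqrt\pi}\bigl(1-e^{-e^{-s}}\bigr),
$$
$$
w=b*u,\qquad F=w^2,\qquad Z(s,\tau)=\int_{-\infty}^sw(\sigma,\tau)\,d\sigma .
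$$
Since $\int b=1$ and $|b'|\le b/2$, we have
\begin{equation}\label{wb}
0<w\le C,\qquad\int w\,ds=1,\qquad|w_s|\le w/2,\qquad\|w\|_\infty^3\le C\int w^3\,ds .
\end{equation}
Both $w$ and $w_s$ are continuous in $\tau$ with values in $L^1\cap L^\infty$, because $b$ and $b'$ are integrable and uniformly continuous.

\begin{lemma}\label{lem.tr}
Let
$$
\gamma(s)=\frac1{2\pi}\begin{cases}e^{s/2},&s<0,\\ e^{s/2}-(e^s-1)^{1/2}+(e^s-1)^{-1/2},&s>0,\end{cases}
$$
and $\Lambda G=\gamma*G_s$. Then $\int\gamma=1$ and
\begin{equation}\label{weq}
Z_\tau=-\tfrac12\,\gamma*w^2,\qquad w_\tau+\tfrac12\Lambda(w^2)=0 .
\end{equation}
Moreover, there is $c>0$ such that for all real $G\in H^1(\R)$
\begin{equation}\label{coer}
\int G\,\Lambda G\,ds\ge c\int\min\{k^2,1\}\,|\widehat G(k)|^2\,dk .
\end{equation}
\end{lemma}

\begin{proof}
Take $\chi(\sigma)=a(s-\sigma)$. This corresponds to $\varphi(\xi)=(1-e^{-q\xi})/q$ with $q=e^{-s}$, the test function used for the solvable kernels in \cite{MP}. Since
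$$
\varphi(\xi+\eta)-\varphi(\xi)-\varphi(\eta)=-q^{-1}(1-e^{-q\xi})(1-e^{-q\eta}),
$$
we get $\partial_t(a*u)=-2\pi w^2$, that is, $\partial_\tau(a*u)=-w^2/2$. Hence \eqref{weq} will follow from the identity $\gamma*a'=b$.

Write $\tilde g(\zeta)=\int e^{-\zeta s}g(s)\,ds$. For $|{\rm Re}\,\zeta|<1/2$, the substitution $\rho=e^{-s}$ gives
\begin{equation}\label{lap}
\widetilde{a'}(\zeta)=\frac{\Gamma(\zeta+1)}{1-\zeta},\qquad\tilde b(\zeta)=\frac{\Gamma(\zeta+1/2)}{\sqrt\pi\,(1-2\zeta)} .
\end{equation}
Let $\gamma_0(s)=\pi^{-1}(e^s-1)^{-1/2}\mathbf 1_{s>0}$. A direct integration shows that $\gamma=\frac12\gamma_0+\frac14\gamma_0*(e^{s/2}\mathbf 1_{s<0})$, and $\tilde\gamma_0$ is a Beta integral. Therefore
$$
\tilde\gamma(\zeta)=\frac{1-\zeta}{1-2\zeta}\cdot\frac{\Gamma(\zeta+1/2)}{\sqrt\pi\,\Gamma(\zeta+1)}
=\frac{1-\zeta}{1-2\zeta}\prod_{n\ge0}\frac{1+\zeta/(n+1)}{1+\zeta/(n+1/2)} .
$$
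This proves $\gamma*a'=b$ and $\int\gamma=1$.

Now let $\zeta=ik$ with $k>0$. The prefactor and the factor $n=0$ multiply to the positive number $(1+k^2)/(1+4k^2)$. Hence $\tilde\gamma(ik)=|\tilde\gamma(ik)|e^{-i\vartheta(k)}$, where
$$
\vartheta(k)=\sum_{n\ge1}\Bigl(\arctan\frac{k}{n+1/2}-\arctan\frac k{n+1}\Bigr).
$$
This is an alternating series with decreasing terms, so $0<\vartheta<\pi/2$. The real part of the symbol $ik\tilde\gamma(ik)$ of $\Lambda$ is even in $k$ and equals $k|\tilde\gamma(ik)|\sin\vartheta(k)>0$. It behaves like $(2\log2-1)k^2$ as $k\to0$ and, by Stirling's formula, like a positive multiple of $\sqrt k$ as $k\to\infty$. This gives \eqref{coer}.
\end{proof}

At low frequencies \eqref{weq} reads $2w_\tau\approx(2\log2-1)(w^2)_{ss}-(w^2)_s$, which is \eqref{pme} up to constants. The Bernstein technique used in \cite{IS} is not available for \eqref{weq}, but \eqref{coer} provides one entropy. Indeed, with
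$$
E=\int w^3\,ds,\qquad D=\int F\,\Lambda F\,ds\ge0,
$$
equation \eqref{weq} and Plancherel's identity give
\begin{equation}\label{ent}
E'=-\tfrac32D,\qquad\|F(\cdot-r)-F\|_2\le C(1+|r|)D^{1/2}\quad(r\in\R).
\end{equation}
We localize this entropy in the mass variable $Z$. The resulting quantity is an interaction functional, of a type familiar for conservation laws; see for instance \cite{GP}.

\begin{lemma}\label{lem.loc}
Let $H\in C^2([0,1])$ and $g=H^2$. Then
$$
\frac d{d\tau}\int w^3g(Z)\,ds\le\frac14\int w^5g'(Z)\,ds+C\|H\|_{C^2}^2\,\mathcal R,\qquad
\mathcal R:=\|w\|_\infty^{1/2}\Bigl(\int w^5ds+D\Bigr).
$$
\end{lemma}

\begin{proof}
Assume $\|H\|_{C^2}=1$ and put $h=H(Z)$. We use repeatedly the following facts: $(1+|r|)(|\gamma(r)|+|r\gamma'(r)|)$ is integrable; $\|Z(\cdot-r)-Z\|_6\le|r|\,\|w\|_6$; and
$$
\|w\|_6^6+\|w\|_6^3D^{1/2}\le C\mathcal R .
$$
By \eqref{weq}, the derivative to be estimated equals
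\begin{equation}\label{der}
-\frac32\int h^2F\,\Lambda F\,ds-\frac12\int w^3g'(Z)\,(\gamma*F)\,ds .
\end{equation}
Since $\|\gamma*F-F\|_2\le CD^{1/2}$, the second term is $-\frac12\int w^5g'(Z)+O(\mathcal R)$.

For the first term we write $h\Lambda F=\Lambda(hF)-\gamma*(h_sF)+B$, where
\begin{align*}
B(s)&=\int\gamma(r)[h(s)-h(s-r)]F_s(s-r)\,dr\\
&=\int\partial_r\bigl\{\gamma(r)[h(s)-h(s-r)]\bigr\}\,[F(s-r)-F(s)]\,dr .
\end{align*}
There is no boundary term at $r=0$, as $\gamma(r)=O(|r|^{-1/2})$. H\"older's inequality in $s$ with exponents $3,6,2$ gives $|\int hFB|\le C\|w\|_6^3D^{1/2}$. Next, $h_sF=H'(Z)w^3$ satisfies
$$
|(h_sF)(s-r)-(h_sF)(s)|\le|Z(s-r)-Z(s)|\,w(s)^3+\bigl(w(s-r)+w(s)\bigr)|F(s-r)-F(s)| .
$$
By H\"older's inequality again,
$$
\int hF\,\gamma*(h_sF)=\int hh_sF^2+O(\mathcal R)=\frac12\int w^5g'(Z)+O(\mathcal R).
$$
Finally, $\int hF\,\Lambda(hF)\ge0$ by \eqref{coer}. So the first term in \eqref{der} is at most $\frac34\int w^5g'(Z)+C\mathcal R$, and the lemma follows.
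\end{proof}

\section{The product kernel. Asymptotic behavior}\label{sec.prod}

We first explain formally what has to be proved. On large scales $\gamma$ acts as a Dirac mass, and \eqref{weq} becomes $w_\tau+(w^2/2)_s=0$. The N-wave of mass one is $w=s/\tau$ on $(0,\sqrt{2\tau})$. For it $Z=s^2/2\tau$, hence $w^2=2Z/\tau$. This suggests viewing $w^2$ as a function of the mass variable. We define $V(z,\tau)$, $0<z<1$, by
$$
V(Z(s,\tau),\tau)=w(s,\tau)^2,
$$
and aim at an integrated form of the one-sided bound $V\le2z/\tau$. That a single entropy selects the entropy solution of the Burgers equation is known from \cite{Pa,DOW}. The argument below works directly with \eqref{weq} and does not use those results.

\begin{proof}[Proof of Theorem \ref{th.1}]
For a weight $g=H^2$ which may also depend smoothly on time, Lemma \ref{lem.loc} reads
\begin{equation}\label{lag}
\frac d{d\tau}\int_0^1Vg\,dz\le\int_0^1\Bigl(Vg_\tau+\frac14V^2g_z\Bigr)dz+C\|H(\cdot,\tau)\|_{C^2}^2\,\mathcal R .
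\end{equation}

\noindent\textbf{Step 1. Decay estimates.} By \eqref{ent}, $E$ is nonincreasing and $D\to0$ along a sequence of times. Splitting the frequencies at $|k|=\delta\le1$ gives $\|F\|_2^2\le C(\delta\|F\|_1^2+D/\delta^2)$. Thus $\|F\|_2\to0$ along that sequence. As $E\le\|w\|_2\|F\|_2$, it follows that $E\to0$, and $\|w\|_\infty\to0$ by \eqref{wb}.

Apply Lemma \ref{lem.loc} with $g=2-z$ and add \eqref{ent}. The function $Q=\int w^3(3-Z)\,ds$ lies between $2E$ and $3E$. For large $\tau$ the error term is absorbed, and since $\int w^5\ge E^2$,
$$
Q'\le-\frac18\Bigl(\int w^5ds+D\Bigr)\le-\frac{Q^2}{72}.
$$
Consequently $E\le C/\tau$ and $\int_\tau^\infty(\int w^5+D)\le C/\tau$. With \eqref{wb} and $\int w^2\le E^{1/2}$, this yields for all $\tau>0$
\begin{equation}\label{dec}
\int_0^1V\,dz\le\frac C\tau,\qquad\int w^2\,ds\le\frac C{\sqrt\tau},\qquad\int_\tau^\infty\mathcal R\le C\tau^{-7/6}.
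\end{equation}

\noindent\textbf{Step 2. The one-sided estimate.} We claim that
\begin{equation}\label{ole}
\limsup_{\tau\to\infty}\ \tau\int_0^{z_0}V(z,\tau)\,dz\le z_0^2,\qquad0<z_0\le1 .
\end{equation}
We begin with a rough version. Fix $\e\in(0,1)$ and let $P=\int_0^1Ve^{-z/\e}dz$. By \eqref{lag} and the Cauchy--Schwarz inequality, $P'\le-P^2/(4\e^2)+C_\e\mathcal R$. Hence on $[\tau/2,\tau]$ the function $Y(\tau')=P(\tau')-C_\e\int_{\tau/2}^{\tau'}\mathcal R$ satisfies $Y'\le-Y_+^2/(4\e^2)$. Together with \eqref{dec} this gives
\begin{equation}\label{rough}
\limsup_{\tau\to\infty}\tau P(\tau)\le8\e^2 .
\end{equation}

Now let $g_0=H_0^2$, where $H_0\in C_c^\infty([0,\infty))$ is nonincreasing. We use \eqref{lag} for $\tau'\in[\e\tau,\tau]$ with $g(z,\tau')=g_0(z\tau/\tau')$. Since $g_{\tau'}=|g_z|z/\tau'$, the integral on the right is
$$
\int_0^1|g_z|\Bigl(\frac{zV}{\tau'}-\frac{V^2}4\Bigr)dz\le\int_0^\infty|g_z|\frac{z^2}{\tau'^2}\,dz=\frac1{\tau^2}\int_0^\infty|g_0'|z^2\,dz .
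$$
Also $g_0(z/\e)\le C(g_0)e^{-z/\e}$. Integrating in time, we find
$$
\tau\int_0^1V(z,\tau)g_0(z)\,dz\le\int_0^\infty|g_0'|z^2\,dz+C(g_0)\,\tau P(\e\tau)+C(g_0,\e)\,\tau^{-1/6}.
$$
By \eqref{rough}, the upper limit of $\tau P(\e\tau)$ is at most $8\e$. We let $\tau\to\infty$, then $\e\to0$, and finally let $g_0$ approach $\mathbf 1_{[0,z_0]}$ from above. This proves \eqref{ole}.

Let $p(z)=\sqrt{2z+\e}$. On $[0,1]$ the function $1/p$ is positive and decreasing, so it is a positive superposition of indicators $\mathbf 1_{[0,z_0]}$. By \eqref{ole}, \eqref{dec} and Fatou's lemma,
$$
\limsup_{\tau\to\infty}\int_0^1\frac{\tau V}p\,dz\le\int_0^1\frac{2z}p\,dz\le\int_0^1p\,dz .
$$
We have $\int w^2ds=\int_0^1\sqrt V\,dz$ and $2\sqrt{\tau V}\le\tau V/p+p$. Letting $\e\to0$, we obtain
\begin{equation}\label{L2}
\limsup_{\tau\to\infty}\sqrt\tau\int w^2\,ds\le\int_0^1\sqrt{2z}\,dz=\frac{2\sqrt2}3 .
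\end{equation}
The right-hand side is the value of $\sqrt\tau\int w^2ds$ for the N-wave.

\medskip

\noindent\textbf{Step 3. Rescaling and identification of the limit.} Let $w_\lambda(y,\tau)=\sqrt\lambda\,w(\sqrt\lambda\,y,\lambda\tau)$. Then $w_\lambda(\cdot,0)\to\delta_0$ narrowly as $\lambda\to\infty$, and $\|w_\lambda(\tau)\|_2^2\le C\tau^{-1/2}$. If $\chi$ is smooth and bounded with bounded derivatives, \eqref{weq} gives
\begin{equation}\label{resc}
\frac d{d\tau}\int\chi w_\lambda\,dy=\frac12\int\chi'w_\lambda^2\,dy+O\bigl(\|\chi''\|_\infty(\lambda\tau)^{-1/2}\bigr).
\end{equation}
Let $\nu$ be a limit point of $w_\lambda(\cdot,1)$, as $\lambda\to\infty$, among the probability measures on $[-\infty,\infty]$.

First take $\chi$ nonincreasing, equal to $1$ on $(-\infty,-2\e]$ and to $0$ on $[-\e,\infty)$. For $v\ge0$, up to the error in \eqref{resc},
$$
\frac d{d\tau}\int\chi(y-v\tau)w_\lambda\,dy=\int|\chi'(y-v\tau)|\Bigl(vw_\lambda-\frac{w_\lambda^2}2\Bigr)dy\le\frac{v^2}2 .
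$$
We integrate over $(0,1)$ and let $\lambda\to\infty$, then $\e\to0$. This gives $\nu([-\infty,v))\le v^2/2$. Thus $\nu$ is carried by $[0,\infty]$ and
\begin{equation}\label{dom}
\nu([v,\infty])\ge(1-v^2/2)_+,\qquad v\ge0 .
\end{equation}

Next take $\chi(y)=R\tanh(y/R)$. By \eqref{resc}, \eqref{L2} and Fatou's lemma,
$$
\int\chi\,d\nu\le\frac12\int_0^1\frac{2\sqrt2}{3\sqrt\tau}\,d\tau=\frac{2\sqrt2}3 .
$$
Letting $R\to\infty$, we get
$$
\int_0^\infty\nu([v,\infty])\,dv\le\frac{2\sqrt2}3=\int_0^\infty(1-v^2/2)_+\,dv .
$$
So equality holds in \eqref{dom} for almost every $v$, and $\nu$ has the density $N_1(y)=y\mathbf 1_{(0,\sqrt2)}(y)$.

\medskip

\noindent\textbf{Step 4. Strong convergence.} We now know that $w_\lambda(\cdot,1)\to N_1$ weakly in $L^2$. By \eqref{L2}, $\limsup\|w_\lambda(\cdot,1)\|_2\le\|N_1\|_2$, so the convergence is strong in $L^2$. It is then strong in $L^1$, because all these functions are probability densities. In the original variables, $\|b*u(t)-N(t)\|_1\to0$.

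Consider the set of all $\phi\in L^1(\R)$ such that $\|\phi*u(t)-(\int\phi)N(t)\|_1\to0$. It is a closed subspace containing $b$. It is invariant under translations, since $\|N(\cdot+r,t)-N(\cdot,t)\|_1\to0$ for each $r$. By \eqref{lap}, the Fourier transform of $b$ has no zeros, so by Wiener's theorem \cite[Chapter 9]{Ru} the translates of $b$ span a dense subspace of $L^1(\R)$. Hence our set is all of $L^1(\R)$. The choice $\phi=h^{-1}\mathbf 1_{[-h,0)}$ gives \eqref{conv}.
\end{proof}

\section{Asymptotic bounds for general kernels}\label{sec.gen}

We now assume only \eqref{K}, and the constants $c,C$ depend only on $K$. No entropy is available, so we work with the cumulative mass
$$
U(x,t)=\int\chi_0(s-x)\,u(ds,t),\qquad\chi_0(s)=\min\{1,(-s)_+\}.
$$
It is continuous, nondecreasing in $x$ and nonincreasing in $t$, and
$$
u((-\infty,x-1],t)\le U(x,t)\le u((-\infty,x],t).
$$
For the Burgers equation, $U$ would solve $U_t+cU_x^2=0$. We prove two estimates that replace the two inequalities in the Hopf--Lax formula. The first says that dense regions move quickly. It is a local form of the argument used to prove gelation \cite{EMP}.

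\begin{lemma}\label{lem.A}
For $x\in\R$, $l\ge1$ and $0\le t'<t$,
$$
u((x-1,x+l],t)\le2\,[U(x,t')-U(x-1,t)]+\frac{Cl^2}{t-t'} .
$$
\end{lemma}

\begin{proof}
Let $\chi$ equal $1$ for $s\le x-1$, equal $0$ for $s\ge x-1+4l$, and be affine in between. Put $Y=\int\chi\,du-U(x,t')$. After time $t'$ we have $Y\le\int_{s>x-1}\chi\,du$.

Fix $h\in(0,1/4)$ with $\kappa\ge c$ on $[-h,h]$. Partition $(x-1,x-1+4l]$ into at most $Cl$ intervals $I_i$ of length at most $h$. If $s,\sigma\in I_i$, then $s\oplus\sigma\ge s+1/2$, and so $\chi(s)-\chi(s\oplus\sigma)\ge\chi(s)/8l$. Keeping only these pairs in \eqref{weak}, we get
$$
Y'\le-\frac cl\sum_i\Bigl(\int_{I_i}\chi\,du\Bigr)^2\le-\frac c{l^2}Y_+^2 .
$$
Hence $Y(t)\le Cl^2/(t-t')$. As $\chi\ge1/2$ on $(x-1,x+l]$, we also have $\int\chi\,du(t)\ge U(x-1,t)+\frac12u((x-1,x+l],t)$.
\end{proof}

The second estimate is the main one. It says that mass cannot pass a point quickly without leaving mass behind, and so it plays the role of the entropy condition.

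\begin{lemma}\label{lem.B}
There exist $d_*\ge4$ and $\e_0>0$, depending only on $K$, with the following property. Let $\lambda>0$, $T=\e_0/\lambda$ and $t_0\ge T$, and suppose that
\begin{equation}\label{hyp}
U(x_0-l,t_0)\ge U(x_0,t_0)-\lambda l^3\qquad\hbox{for all }l\ge1 .
\end{equation}
Then $U(x_0-d_*,t_0-T/2)\le U(x_0,t_0)+\lambda$.
\end{lemma}

\begin{proof}
The equation is invariant under $u(t)\mapsto\lambda^{-1}u(t/\lambda)$, so we may take $\lambda=1$ and $T=\e_0$. Let $z=U(x_0,t_0)$. For $j\ge1$ define
$$
d_j=d_*j^{\alpha/6},\qquad x_j=x_{j-1}-d_j,\qquad n_j=(j+2+x_0-x_{j+1})^3,\qquad\theta_j=d_j^{3/\alpha}.
$$
Then $d_{j+1}\le2d_j$ and $n_j\le Cd_j^{\,3+18/\alpha}$. The number $d_*$ will be taken large, and the constants $c,C$ below depend neither on it nor on $j$. Since $\theta_j=d_*^{3/\alpha}\sqrt j$, we can set
\begin{equation}\label{e0}
\e_0=\inf_{j\ge1}2^jn_j^{-2}e^{-\theta_j}>0 .
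\end{equation}

\noindent\textbf{Step 1. Choice of a scale.} We construct times $t_0>t_1>\dots$ with $U(x_j,t_j)=z+j$. Given $t_j$, we have $U(x_{j+1},t_j)\le z+j$. If
$$
U(x_{j+1},t_j-2^{-j-1}T)\ge z+j+1,
$$
continuity provides $t_{j+1}\in[t_j-2^{-j-1}T,t_j)$. Otherwise we stop. All the times involved exceed $t_0-T\ge0$, and the process stops because the mass is finite. If it stops at $j=0$, the lemma holds.

Suppose that it stops at some $j\ge1$. We shall reach a contradiction. Write $d,n,\theta$ for $d_j,n_j,\theta_j$, and put $\Delta=2^{-j}T$ and $I=[t_j,t_{j-1}]$. Translate so that $x_j=0$; then $x_{j-1}=d$. We have $|I|\le\Delta$ and, by \eqref{e0},
\begin{equation}\label{small}
n^2\Delta\le e^{-\theta}.
\end{equation}

By monotonicity in time, $U(x_0-l,t)\ge z-l^3$ for all $t\le t_0$ and $l\ge1$. For $t\in I$ and $l\ge0$ this gives
$$
\int_{s\ge-l}\chi_0\,du\le U(0,t)-U(-l,t)\le j+(x_0+l)^3\le n(1+l)^3 .
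$$
Therefore
\begin{equation}\label{left}
\int\chi_0(s)e^{\alpha s}\,u(ds,t)\le Cn,\qquad t\in I .
\end{equation}
Next we apply Lemma \ref{lem.A} with $x=x_{j+1}$ and $t'=t_j-\Delta/2$. Because the process stopped, $U(x_{j+1},t')<z+j+1$, so the bracket in that lemma is at most $n\le1/\Delta$. Thus
\begin{equation}\label{right}
u((-1,l],t)\le\frac{C(d+l)^2}\Delta,\qquad t\in I,\ l\ge0 .
\end{equation}

\noindent\textbf{Step 2. A large mass lies just ahead of the origin.} Since $U(0,t_{j-1})\le U(d,t_{j-1})=z+j-1$, the function $U(0,\cdot)$ drops by at least $1$ on $I$. We compute its derivative from \eqref{weak} with $\chi=\chi_0$. The integrand vanishes unless $s<0$ and $\max\{s,\sigma\}>-2$. By \eqref{kb}, it is at most $C\chi_0(s)e^{\alpha s}e^{-\alpha\sigma}$ when $\sigma>-2$, and at most $C\chi_0(\sigma)e^{\alpha\sigma}e^{-\alpha s}$ when $\sigma\le-2<s$. So \eqref{left} gives
$$
-\partial_tU(0,t)\le Cn\rho(t),\qquad\rho(t):=\int_{s>-2}e^{-\alpha s}\,u(ds,t).
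$$
Hence $\rho(t_*)\ge c/(n\Delta)$ for some $t_*\in I$.

The interval $(-2,-1]$ contributes at most $Cn$ to $\rho$, by \eqref{left}. The interval $(d/2,\infty)$ contributes at most $Cd^2e^{-\alpha d/2}/\Delta$, by \eqref{right}. For $d_*$ large, both are small compared with $1/(n\Delta)$, because of \eqref{small} and because $n$ is bounded by a power of $d$. Therefore
\begin{equation}\label{dense}
u((-1,d/2],t_*)\ge\frac c{n\Delta}.
\end{equation}

\noindent\textbf{Step 3. Part of this mass stays.} Let
$$
\chi(s)=\frac{\bigl(\min\{1,e^{-\theta(s-d/2)}\}-e^{-\theta}\bigr)_+}{1-e^{-\theta}},\qquad Y(t)=\int(\chi-\chi_0)\,du(t).
$$
We have $\chi_0\le\chi\le\chi_0(\cdot-d)$. From \eqref{dense}, \eqref{left} and \eqref{small} we get the first of the bounds
\begin{equation}\label{ends}
Y(t_*)\ge\frac c{n\Delta},\qquad Y(t_{j-1})\le U(d,t_{j-1})-U(0,t_{j-1})\le j-1+x_0^3\le n .
\end{equation}
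As $U(0,\cdot)$ is nonincreasing, $-Y'$ is at most the double integral in \eqref{weak} for this $\chi$. Its integrand vanishes unless $s<d/2+1$ and $\max\{s,\sigma\}>1$, and
$$
\chi(s)-\chi(s\oplus\sigma)\le2\bigl(\chi(s)+e^{-\theta}\bigr)\min\{1,\theta e^{\sigma-s}\}.
$$

For pairs with $\min\{s,\sigma\}\le-1$, the integrand is at most $C\theta e^{-\alpha|s-\sigma|}$. By \eqref{left} and \eqref{right}, they contribute at most $C\theta nd^2/\Delta$.

For the other pairs we use that $\kappa(s-\sigma)\min\{1,\theta e^{\sigma-s}\}$ is at most $C\theta^{1-\alpha}$ if $\sigma\le s$, and at most $Ce^{-\alpha(\sigma-s)}$ if $\sigma>s$. By \eqref{right}, its integral over $\sigma>-1$ is at most $C\theta^{1-\alpha}d^2/\Delta=C\theta/(d\Delta)$. Moreover,
$$
\int_{-1<s<d/2+1}(\chi+e^{-\theta})\,du\le Y+Cn+\frac{Cd^2e^{-\theta}}\Delta .
$$

Adding the two contributions and using $n\le e^{-\theta}/\Delta$, we arrive at
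$$
Y'\ge-\frac{C\theta}{d\Delta}\Bigl(Y+\frac{d^3e^{-\theta}}\Delta\Bigr)\qquad\hbox{on }I .
$$
Gronwall's lemma on $[t_*,t_{j-1}]$ and \eqref{ends} give
$$
\frac{c\,e^{-C\theta/d}}{n\Delta}\le n+\frac{d^3e^{-\theta}}\Delta\le\frac{2d^3e^{-\theta}}\Delta,
$$
that is, $e^{\theta(1-C/d)}\le Cnd^3$. Since $\theta\ge d^3$ and $n$ is bounded by a power of $d$, this is false for all $d\ge d_*$ once $d_*$ is large.
\end{proof}

We now iterate Lemma \ref{lem.B} backward in time. Let $C_1=2(1+d_*)/\e_0$.

\begin{proposition}\label{prop}
Let $\lambda>0$ and $R\ge d_*$ satisfy $\lambda R^3\ge M$. For all $x'<x$ and $t\ge0$,
\begin{equation}\label{HL}
U(x,t)\ge\min\bigl\{U(x',\e_0/\lambda),\ U(x',t)+\lambda(x-x'-R)\bigr\}-C_1\lambda^2t .
\end{equation}
\end{proposition}

\begin{proof}
Let $T=\e_0/\lambda$ and
$$
\Phi(t')=\min_{x'\le p\le x}\,[U(p,t')+\lambda(x-p)].
$$
Suppose that $t'\ge T$ and that the minimum is attained at some $p\ge x'+R$. Then \eqref{hyp} holds at $(p,t')$: for $l\le R$ by minimality, and for $l>R$ because $\lambda l^3\ge M$. Lemma \ref{lem.B} gives
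$$
\Phi(t'-T/2)\le\Phi(t')+(1+d_*)\lambda .
$$
We start from $t'=t$, where $\Phi(t)\le U(x,t)$, and repeat this step as long as possible. After at most $2t/T$ steps we stop at a time $t'\le t$ with $\Phi(t')\le U(x,t)+C_1\lambda^2t$. If $t'<T$, then $\Phi(t')\ge U(x',T)$. Otherwise the minimum is attained at some $p<x'+R$, and then $\Phi(t')\ge U(x',t)+\lambda(x-x'-R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.2}]
Lemma \ref{lem.A} with $t'=0$ shows that the upper limit in \eqref{two} is at most $3U(x,0)+Cy^2$, for every $x$. Letting $x\to-\infty$ gives the upper bound.

For the lower bound put $m(y)=\liminf_{t\to\infty}U(y\sqrt t,t)$. Given $0<y'<y$ and $\ell>0$, we use \eqref{HL} with $x=y\sqrt t$, $x'=y'\sqrt t$, $\lambda=\ell/\sqrt t$ and $R=t^{1/3}$. This gives
\begin{equation}\label{m}
m(y)\ge\min\{\mu,\ m(y')+\ell(y-y')\}-C_1\ell^2,\qquad\mu:=\liminf_{t\to\infty}U\bigl(y'\sqrt t,\e_0\sqrt t/\ell\bigr).
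\end{equation}

We claim that $\mu=M$. By \eqref{kb}, the function $\kappa(s-\sigma)(s\oplus\sigma-s)$ is bounded. Testing \eqref{weak} with a cut-off of slope $-1/L$ therefore gives
$$
U(x+L+1,t)\ge U(x,0)-CM^2t/L .
$$
It follows that $\mu\ge M-CM^2/(\ell y')$. Taking in \eqref{m} first $\ell$ small, then $y'$ large and then $y$ large, we see that $m(y)\to M$ as $y\to\infty$. Now $y'\sqrt t$ is much larger than the square root of the time $\e_0\sqrt t/\ell$. Hence $\mu=M$ for all $y',\ell>0$, as claimed.

Letting $y'\to0$ in \eqref{m} with $\ell=y/2C_1$, we obtain $m(y)\ge y^2/4C_1$ for $y^2\le2C_1M$. Next, if $m(y')\ge M-\delta$, then \eqref{m} with $\ell=\sqrt{\delta/2C_1}$ gives
$$
m\bigl(y'+\sqrt{2C_1\delta}\bigr)\ge M-\delta/2 .
$$
Iterating from $\delta=M$, we get $m(y)=M$ for $y\ge4\sqrt{2C_1M}$. Since $m$ is nondecreasing, the two facts together yield $m(y)\ge\min\{M,y^2/64C_1\}$.
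\end{proof}

\section{Growth of the mean cluster size}\label{sec.mean}

A tiny amount of mass far ahead of the front could dominate $M_2=\int e^s\,du$. Proposition \ref{prop} is quantitative enough to exclude this. In this section constants may depend on the solution.

\begin{proof}[Proof of Theorem \ref{th.3}]
The lower bounds follow from Theorems \ref{th.1} and \ref{th.2}, because $M_2(t)\ge e^{y\sqrt t}u((y\sqrt t,\infty),t)$. For the upper bounds, let $W=M-U$. It suffices to prove that, for $y>0$,
\begin{equation}\label{goal}
W(y\sqrt t,t)\to0\quad\hbox{implies}\quad\log M_2(t)\le y\sqrt t+o(\sqrt t).
\end{equation}

Test \eqref{weak} with $\min\{e^s,L\}$ and use $K\le C(\xi+\eta)$. Gronwall's lemma and the limit $L\to\infty$ give $M_2(t)\le M_2(0)e^{Ct}$, and then
\begin{equation}\label{M2}
0\le M_2'=\iint K(e^s,e^\sigma)\,u(ds)u(d\sigma)\le C\int e^{\alpha s}du\int e^{(1-\alpha)s}du .
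\end{equation}

Assume the hypothesis in \eqref{goal}. Suppose also that $\log M_2(t)\le Ct^\beta$ for large $t$, with some $\beta\in[1/2,1]$; this is true for $\beta=1$. Put $X_0=\max\{y\sqrt t,t^{5\beta/6}\}$.

For $t^{-3/5}\le\delta\le M$, take $\lambda=\sqrt{\delta/(4C_1t)}$ and $R=t^{1/3}$. For large $t$ we have $\lambda R^3\ge M$ and $\e_0/\lambda\le Ct^{4/5}$. So for every $x'\ge X_0$,
$$
W(x',\e_0/\lambda)\le e^{1-X_0}M_2(Ct^{4/5})\le\delta/4 .
$$
Proposition \ref{prop} then shows that, for $x'\ge X_0$,
$$
W(x',t)\le\delta\quad\hbox{implies}\quad W\bigl(x'+t^{1/3}+2\sqrt{C_1\delta t},\,t\bigr)\le\delta/2 .
$$
We iterate this $O(\log t)$ times, starting from $x'=X_0$ and $\delta=\max\{W(X_0,t),t^{-3/5}\}=o(1)$. We obtain a point $X(t)=X_0(t)+o(\sqrt t)$ with $u((X,\infty),t)\le W(X,t)\le t^{-3/5}$.

For $p\in\{\alpha,1-\alpha\}$, H\"older's inequality gives
$$
\int e^{ps}du\le Me^{pX}+t^{-3(1-p)/5}M_2^p .
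$$
If $A$ is a large constant and $M_2\ge t^Ae^X$, the second term is the larger one for both values of $p$. At such times \eqref{M2} gives $M_2'\le Ct^{-3/5}M_2$. Integrating, we conclude that
$$
\log M_2(t)\le\max\{y\sqrt t,t^{5\beta/6}\}+o(\sqrt t).
$$
Thus $\beta$ may be replaced by $\max\{1/2,5\beta/6\}$. After finitely many repetitions we reach \eqref{goal}.
\end{proof}

\section{Further comments and open questions}

\begin{remark}\label{rem}\rm
Theorem \ref{th.2} cannot hold with $c=C$ for all kernels, for a reason already noted in \cite{HNV} for the diagonal kernel. Let $K$ vanish unless $4/5\le\xi/\eta\le5/4$. The datum $\delta_1$ has a solution carried by the sizes $2^n$, and the datum $\delta_{\sqrt2}$ has one carried by the sizes $2^n\sqrt2$. The two do not interact, so their sum is a solution. If $c=C$, then for small $y$ the limit in \eqref{two} for the sum would equal both $Cy^2$ and $2Cy^2$.
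\end{remark}

Two questions are not settled here.

\medskip

\noindent\textbf{1. Exact limits for other kernels.} We expect the analogue of Theorem \ref{th.1} for $\xi^\alpha\eta^{1-\alpha}+\xi^{1-\alpha}\eta^\alpha$. When $\alpha\ne1/2$, the square $w^2$ in \eqref{weq} becomes a product of two different averages of $u$, and we do not know an entropy for that equation.

\medskip

\noindent\textbf{2. The shape of the front.} Our results do not resolve the layer around the shock, which carries a vanishing fraction of the mass. The formal theory \cite{DE,HNV} predicts a traveling wave there. For the product kernel, this becomes a question about the stability of traveling waves of \eqref{weq}.

\end{document}
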